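\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bM}{\bar{M}}
\newcommand{\ddb}{\partial\bar{\partial}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Second order estimates for partial Laplacians]
{A short proof of the second order estimates for symmetric functions of
partial Laplacians on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
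We give a short proof of the interior, global and boundary second order
estimates of George, Guan and Qiu for fully nonlinear equations with gradient
terms on Hermitian manifolds. The main test function is a quadratic polynomial
in the derivatives of the solution in an ordinary holomorphic chart. No
connection is used and no eigenvalue is differentiated. On small balls the
interior bound improves from $C/r^2$ to $C/r$.

{\em Mathematics Subject Classification (MSC2020):} 35J60, 35B45, 58J05.
\end{abstract}

\maketitle

\section{Introduction}

Sz\'ekelyhidi, Tosatti and Weinkove \cite{STW} settled the Gauduchon
conjecture by solving a particular equation of the type
\begin{equation}
\label{eq1}
f\big(\lambda(\Delta u\,\omega-\sqrt{-1}\ddb u+\chi[u])\big)=\psi[u]
\end{equation}
on a Hermitian manifold $(M^n,\omega)$. Here $\lambda(\cdot)$ is the vector of
eigenvalues relative to $\omega$, and the real $(1,1)$ form $\chi[u]$ and the
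function $\psi[u]$ depend in a $C^2$ way on $(z,u,\partial u,\bar\partial u)$.
Their argument needs a special structure of the gradient terms. George, Guan
and Qiu \cite{GGQ} found a condition on $f$ under which second derivatives can
be estimated, even locally, for arbitrary gradient terms. Our aim is to give a
simple and self-contained proof of their result.

As in Caffarelli--Nirenberg--Spruck \cite{CNS}, let $\Gamma\subset\R^N$ be an
open symmetric convex cone with vertex $0$ that contains the positive cone
$\Gamma_N$, and let $f\in C^1(\Gamma)$ be symmetric. In \eqref{eq1} we have
$N=n$. The hypotheses of \cite{GGQ} are
\begin{equation}
\label{concave}
f \text{ is concave and } f_j:=\frac{\partial f}{\partial\lambda_j}\geq 0
\text{ in } \Gamma, \quad 1\leq j\leq N,
\end{equation}
\begin{equation}
\label{radial}
\sum f_j\lambda_j\geq -C_0\sum f_j \text{ in } \Gamma
\quad\text{for some } C_0\geq 0,
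\end{equation}
and, with $\one=(1,\dots,1)$,
\begin{equation}
\label{gap}
\lim_{t\to+\infty}f(t\one)-\sup_M\psi[u]\geq c_0>0,
\end{equation}
together with a rank condition that we now recall. As usual
$\sup_{\partial\Gamma}f$ is the supremum of the upper limits of $f$ at points
of $\partial\Gamma$. The letter $\sigma$ will always denote a number with
$\sup_{\partial\Gamma}f<\sigma<\sup_\Gamma f$, and
$\Gamma^\sigma=\{\lambda\in\Gamma: f(\lambda)>\sigma\}$.

\begin{definition}[\cite{Guan}]
The {\em tangent cone at infinity} $\cC^+_\sigma$ consists of those
$\mu\in\R^N$ for which the set
\[ S^\sigma_\mu=\{\lambda\in\Gamma: f(\lambda)=\sigma,\;
   Df(\lambda)\cdot(\mu-\lambda)\leq 0\} \]
is compact.
\end{definition}

\begin{definition}[\cite{GN}]
\label{def-rank}
The {\em rank} of $\cC^+_\sigma$ is the least number of nonzero components in
the unit normal of a supporting plane of $\cC_\sigma^+$, that is, in a unit
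vector $\nu$ such that $\nu\cdot\mu$ is bounded below for
$\mu\in\cC^+_\sigma$. If there is no such vector, the rank is $N$.
\end{definition}

A solution is {\em admissible} if the argument of $f$ lies in $\Gamma$ at every
point. Geodesic balls $B_r$ are assumed to have compact closure in $M$. The
first result contains \cite[Theorem 1.4]{GGQ}.

\begin{theorem}
\label{th1}
Assume \eqref{concave} and \eqref{radial}, and that $\cC^+_\sigma$ has rank at
least $2$ for some $\sigma$. If $u\in C^4(M)$ is an admissible solution of
\eqref{eq1} satisfying \eqref{gap}, then for every geodesic ball $B_r$,
\begin{equation}
\label{interior}
\sup_{B_{r/2}}|\ddb u|\leq C\Big(1+\frac1r\Big).
\end{equation}
The constant depends only on $f$, $c_0$, $|u|_{C^1(\bar B_r)}$, the geometry of
a compact set containing $B_r$, and the $C^2$ norms of $\chi$ and $\psi$ on the
corresponding bounded set of their arguments.
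\end{theorem}

For radii bounded above, \eqref{interior} implies the bound $C/r^2$ of
\cite{GGQ}. There the rank condition is imposed at every level between
$\inf\psi[u]$ and $\sup\psi[u]$, with $\inf\psi[u]>\sup_{\partial\Gamma}f$. We
need it at one level only.

Equation \eqref{eq1} belongs to a larger family. Fix $1\leq K\leq n$ and let
$N=\binom nK$. Label the coordinates of $\R^N$ by the $K$-element subsets $I$
of $\{1,\dots,n\}$, and define linear maps $\Lambda,\Lambda':\R^n\to\R^N$ by
\[ \Lambda_I(\lambda)=\sum_{i\in I}\lambda_i,\qquad
   \Lambda'_I(\lambda)=\sum_{i\notin I}\lambda_i. \]
For $\beta\in\R$ put $T=\Lambda-\beta\Lambda'$ and consider
\begin{equation}
\label{eq2}
f\big(T\lambda(\sqrt{-1}\ddb u+X[u])\big)=\psi[u],
\end{equation}
where $X[u]$ is a form of the same kind as $\chi[u]$. With $e_1,\dots,e_n$ the
standard basis of $\R^n$, set
\begin{equation}
\label{beta0}
\beta_0=\sup\{\beta\in\R:\Lambda(e_1)-\beta\Lambda'(e_1)\in\Gamma\}.
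\end{equation}
The second result is \cite[Theorem 1.5]{GGQ}, with an explicit range of
$\beta$.

\begin{theorem}
\label{th2}
Assume \eqref{concave}, \eqref{radial} and
\begin{equation}
\label{rank}
\text{rank of } \cC^+_\sigma\geq\frac{N(n-K)}{n}+1
\quad\text{for some }\sigma.
\end{equation}
Then $\beta_0>0$. For $\beta<\beta_0$, every admissible solution $u\in C^4(M)$
of \eqref{eq2} satisfying \eqref{gap} obeys \eqref{interior}. If moreover
$\bM=M\cup\partial M$ is compact with smooth boundary and $u\in C^4(\bM)$, then
\begin{equation}
\label{global}
\max_{\bM}|\ddb u|\leq C\Big(1+\max_{\partial M}|\ddb u|\Big),
\end{equation}
\begin{equation}
\label{boundary}
\max_{\partial M}|\nabla^2u|\leq C.
\end{equation}
The constants depend on $\beta$ and on the data listed in Theorem \ref{th1},
with $X$ in place of $\chi$, taken over $\bM$ in the last two estimates. In
\eqref{boundary} the constant also depends on the $C^3$ norm of the boundary
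values $u|_{\partial M}$.
\end{theorem}

Theorem \ref{th1} is the case $K=n-1$, $\beta=0$,
$X=\frac{\tr_\omega\chi}{n-1}\,\omega-\chi$.

\begin{remark}
\label{rem}
Two points in the wording of \cite{GGQ} need comment.

(a) Theorem 1.5 there is printed with $\beta_0>1$, although the sentence
introducing it claims only some $\beta>0$. The value $1$ belongs to another
normalization used in that paper: for $K=n-1$, equation \eqref{eq2} involves
$\Delta u\,\omega-(1+\beta)\sqrt{-1}\ddb u$. For \eqref{eq2} the estimate can
already fail at $\beta=\beta_0=\frac12$; see Example \ref{ex1}.

(b) In \cite{GGQ} the set $\cC^+_\sigma$ is treated as a cone. For a cone, every
supporting plane in the sense of Definition \ref{def-rank} touches it at the
vertex. In general $\cC^+_\sigma$ need not be a cone, and our wording allows
contact at infinity. Such planes are also counted as supporting in
\cite[Lemma 2.1]{GGQ}. Without them Theorem \ref{th1} would be false; see
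Example \ref{ex2}.
\end{remark}

The proof in \cite{GGQ} obtains uniform ellipticity from a compactness argument
for tangent planes. It then applies the maximum principle to a test function of
Tosatti and Weinkove built on the largest eigenvalue. This requires special
coordinates, commutation formulas with torsion and curvature, and third order
computations from \cite{GN,GQY}. For \eqref{boundary} the reader is referred to
\cite{GQY}.

We work instead with the matrix $H=(u_{i\bar j})$ in any holomorphic chart.
Concavity gives a lower bound for the whole matrix $LH$, where $L$ is the
principal part of the linearized operator. Adding a constant matrix makes $H$
positive semidefinite, so the bound can be used in computing $L$ of the squared
norm of the sum. That computation produces a positive multiple of $|DH|^2$,
which absorbs all third order errors at once, whatever their form. Beyond
calculus we use only the separation of convex sets and Birkhoff's theorem on
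doubly stochastic matrices. In particular we do not need the regularity theory
of uniformly elliptic equations (\cite{Tr}, \cite[Chapter 17]{GT}), which rests
on the weak Harnack inequality.

The main devices have earlier sources. The idea of deducing ellipticity from
the inequality $Df(\lambda)\cdot\mu\geq0$ for $\lambda,\mu\in\Gamma$ is due to
Yuan \cite{Y1}, and Lemma \ref{lem-dual} is close to its level set version in
\cite{Y2}. Yuan used it to obtain interior estimates for the gradient term of
\cite{STW} in \cite{Y2}, and for equations from conformal Hermitian geometry in
\cite{Y3}. See also \cite{Y4}, where the rank is discussed in this context. For
$K=n-1$, the number $1+\beta_0$ is the constant $\varrho_\Gamma$ of \cite{Y3}.
Shifting the Hessian by its maximum times a frozen coefficient matrix goes back
to the work of Lions and Evans--Lions on Bellman equations \cite{Lions,EL}.
Squares of shifted second derivatives also absorb third derivatives in
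\cite[Section 17.4]{GT}. The boundary argument uses the classical device of
adding squares of tangential derivatives; compare \cite{CKNS}. What we add is
the direct passage from the rank to the cone $\Gamma$ (Lemma \ref{lem-cone}),
and a form of the shifted Hessian argument for the complex Hessian that gives
\eqref{interior} and \eqref{global} together (Lemma \ref{lem-main}). We do not
revisit the gradient estimates or the existence results of \cite{GGQ}.

Section \ref{sec2} derives uniform ellipticity from the rank condition.
Section \ref{sec3} proves \eqref{interior} and \eqref{global}, and Section
\ref{sec4} proves \eqref{boundary}. Section \ref{sec5} contains the examples
for Remark \ref{rem} and is not needed for the proofs.

\section{Rank and uniform ellipticity}
\label{sec2}

Throughout this section \eqref{concave} and \eqref{radial} are in force. Since
$\Gamma$ is an open convex cone, $\Gamma+\overline{\Gamma}\subset\Gamma$.

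\begin{lemma}
\label{lem-dual}
$Df(\lambda)\cdot\mu\geq0$ for all $\lambda,\mu\in\Gamma$.
\end{lemma}

\begin{proof}
Let $v=\mu+C_0\one\in\Gamma$. At the point $\mu+tv$, $t\geq0$, condition
\eqref{radial} reads $(1+t)Df\cdot v\geq0$. So $f$ is nondecreasing along this
ray, and by concavity
\[ f(\mu)\leq f(\mu+tv)\leq f(\lambda)+Df(\lambda)\cdot(\mu+tv-\lambda). \]
Letting $t\to\infty$ gives $Df(\lambda)\cdot(\mu+C_0\one)\geq0$. Now replace
$\mu$ by $s\mu$ and let $s\to\infty$.
\end{proof}

\begin{lemma}
\label{lem-cone}
Let $e\in\overline{\Gamma_N}\setminus\{0\}$. If the number of zero components
of $e$ is less than the rank of $\cC^+_\sigma$, then $e\in\Gamma$.
\end{lemma}

\begin{proof}
Otherwise there is a unit vector $\nu$ with $\nu\cdot e\leq0<\nu\cdot\lambda$
for all $\lambda\in\Gamma$. As $\Gamma_N\subset\Gamma$, all $\nu_j\geq 0$, and
hence $\nu_j=0$ whenever $e_j\neq0$. By the definition of the rank there is
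then $\mu\in\cC^+_\sigma$ with $\nu\cdot\mu<0$.

Fix $p\in\Gamma^\sigma$. For each $t>0$ we have $p+te\in\Gamma^\sigma$ and
$\mu+te\notin\Gamma$. Since $\sigma>\sup_{\partial\Gamma}f$, the segment
between these points contains a point
\[ \lambda=(1-s)p+s\mu+te\in\Gamma,\qquad 0<s<1, \]
with $f(\lambda)=\sigma$. Concavity gives
$sDf(\lambda)\cdot(p-\mu)\geq f(p+te)-\sigma>0$, so
\[ Df(\lambda)\cdot(\lambda-\mu)
   =(1-s)Df(\lambda)\cdot(p-\mu)+tDf(\lambda)\cdot e>0. \]
Thus $\lambda\in S^\sigma_\mu$. But $|\lambda|\to\infty$ as $t\to\infty$,
whereas $S^\sigma_\mu$ is compact.
\end{proof}

A permutation of the components of $\lambda\in\R^n$ permutes those of
$T\lambda$. Hence $F(\lambda):=f(T\lambda)$ is symmetric and concave on the
symmetric convex set $T^{-1}\Gamma$. Write $F_i=\partial F/\partial\lambda_i$
and $\cF=\sum_j f_j(T\lambda)$.

\begin{lemma}
\label{lem-ell}
Under \eqref{rank} we have $\beta_0>0$. For each $\beta<\beta_0$ there is
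$\theta>0$ such that
\begin{equation}
\label{ell1}
\theta\cF\leq F_i\leq(1+|\beta|)\cF\quad\text{in } T^{-1}\Gamma,
\quad 1\leq i\leq n.
\end{equation}
If $t_0>0$ and $F(\lambda)\leq f(t_0\one)-c_0/2$, then also
\begin{equation}
\label{ell2}
\cF\geq\frac{c_0}{2t_0},\qquad 0\leq\sum F_i\lambda_i\leq t_0\cF.
\end{equation}
\end{lemma}

\begin{proof}
The vector $\Lambda(e_1)$ has $\binom{n-1}{K}=N(n-K)/n$ components equal to $0$
and the others equal to $1$. It lies in the open set $\Gamma$ by Lemma
\ref{lem-cone}, so $\beta_0>0$. If $\beta<\beta_0$, then $Te_1\in\Gamma$
because $\Lambda'(e_1)\in\overline{\Gamma_N}$. By openness and symmetry there
is $\theta>0$ with $Te_i-\theta\one\in\Gamma$ for all $i$. Since
$F_i=Df\cdot Te_i$, Lemma \ref{lem-dual} gives the lower bound in \eqref{ell1}.
The upper bound follows from $f_j\geq0$.

Next, $\sum F_i\lambda_i=Df\cdot T\lambda\geq0$ by Lemma \ref{lem-dual}, and by
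concavity
\[ \frac{c_0}{2}\leq f(t_0\one)-f(T\lambda)\leq t_0\cF-\sum F_i\lambda_i. \]
This proves \eqref{ell2}.
\end{proof}

\section{Interior and global estimates}
\label{sec3}

Let $u$ be as in Theorem \ref{th2}. We work on a compact set, either
$\bar B_r$ or $\bM$. By \eqref{gap} there is $t_0>0$, depending only on the
stated data, such that $\psi[u]\leq f(t_0\one)-c_0/2$ on this set. So
\eqref{ell1} and \eqref{ell2} hold along the solution.

Cover the set by finitely many holomorphic charts in which the matrix
$g=(g_{i\bar j})$ of $\omega$ and its inverse are bounded in $C^2$. As usual, a
chart at a point of $\partial M$ identifies $\bM$ locally with a smoothly
bounded closed region of $\C^n$. After a dilation we may assume $g\leq\Id$. In
such a chart let
\[ H=(u_{i\bar j}). \]
The symbol $D$ and the subscripts $p,q$ refer to ordinary derivatives in the
$2n$ real coordinates. Norms are Euclidean, so $|H|^2=\sum|u_{i\bar j}|^2$. The
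letters $C$ and $c$ denote positive constants depending only on the stated
data.

\begin{lemma}
\label{lem-lin}
At each interior point of the chart there is a Hermitian matrix $a$, with
$\Id\leq a\leq C\,\Id$, such that the operator $Lv=\tr\big(a\,(v_{i\bar j})\big)$
satisfies
\begin{equation}
\label{lin1}
|Lu|\leq C,\qquad |Lu_p|\leq C(1+|D^2u|),
\end{equation}
and, as an inequality of Hermitian matrices,
\begin{equation}
\label{lin2}
LH\geq-C\big(1+|D^2u|^2+|DH|\big)\,\Id.
\end{equation}
Here $L$ acts on $H$ entry by entry.
\end{lemma}

\begin{proof}
Fix a point $x$. Choose a constant unitary matrix $W$ such that, with
$P(z)=g(z)^{-1/2}W$, the matrix
\[ U(z)=P^*(H+X[u])P \]
is diagonal at $x$, say $U(x)=\diag(\lambda_1,\dots,\lambda_n)$. Equation
\eqref{eq2} says that $F(\lambda(U))=\psi[u]$. In this proof $F_i$ and $\cF$
are evaluated at $(\lambda_1,\dots,\lambda_n)$, so they are constants.

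The diagonal of a Hermitian matrix is the image of its vector of eigenvalues
under a doubly stochastic matrix. By Birkhoff's theorem the latter is a convex
combination of permutation matrices. As $F$ is symmetric and concave, it
follows that
\[ \psi[u]\leq F(U_{11},\dots,U_{nn})
   \leq\psi[u](x)+\sum F_i\,(U_{ii}-\lambda_i) \]
near $x$, with equality at $x$. Hence the $C^2$ function
\[ E=\frac{1}{\theta\cF}\Big(\sum F_iU_{ii}-\psi[u]\Big)
    =\tr\big(A(z)H\big)+b(z,u,Du) \]
has a local minimum at $x$, where
\[ A=\frac{P\diag(F_1,\dots,F_n)P^*}{\theta\cF},\qquad
   b=\tr(AX)-\frac{\psi}{\theta\cF}. \]
By \eqref{ell1} and \eqref{ell2}, $A\geq g^{-1}\geq\Id$, and $A$ and $b$ are
bounded in $C^2$ as functions of their arguments, uniformly in $x$. Put
$a(x)=A(x)$. (We shall never differentiate $a$.)

At $x$ we have $Lu=(\theta\cF)^{-1}\sum F_i\lambda_i-\tr(AX)$, which is bounded
by \eqref{ell2}. Also
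\[ 0=E_p=Lu_p+O(1+|D^2u|). \]
This proves \eqref{lin1}. Finally let $\xi\in\C^n$ be a constant unit vector,
and let the subscripts $\xi,\bar\xi$ denote $\sum\xi_i\,\partial/\partial z_i$
and its conjugate. At $x$,
\[ 0\leq E_{\xi\bar\xi}=Lu_{\xi\bar\xi}
   +2\operatorname{Re}\tr(A_\xi H_{\bar\xi})
   +\sum_p\frac{\partial b}{\partial u_p}\,(u_{\xi\bar\xi})_p
   +O(1+|D^2u|^2). \]
The two middle terms are $O(|DH|)$, which gives \eqref{lin2}.
\end{proof}

From now on the equation is used only through Lemma \ref{lem-lin}. Let $\Omega$
be a closed coordinate ball $\{|z|\leq R\}$ contained in $B_r$ or, when we work
on $\bM$, the part of $\bM$ in such a ball centered at a point of $\bM$. We
assume $R\leq1$. Let $m_0$ be the maximum of $|H|$ on $\Omega\cap\partial M$,
with $m_0=0$ if this set is empty.

\begin{lemma}
\label{lem-main}
$|H(0)|\leq C(R^{-1}+m_0)$.
\end{lemma}

\begin{proof}
We may assume $H(0)\neq0$. Let $z_0$ be a maximum point of $(R-|z|)|H|$ on
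$\Omega$, and put
\[ \rho=\tfrac12(R-|z_0|),\qquad m=2|H(z_0)|,\qquad
   \Omega'=\Omega\cap\{|z-z_0|\leq\rho\}. \]
Then $|H|\leq m$ on $\Omega'$ and $R|H(0)|\leq\rho m$. It therefore suffices to
prove
\begin{equation}
\label{goal}
m\leq C(\rho^{-1}+m_0).
\end{equation}
For this we may assume that $z_0\notin\partial M$ and that $m\geq 1$ exceeds
any given constant depending on the data.

Let $a_0=a(z_0)$ and $C_1=1+2|a_0|$, and set
$\delta=\frac1{16}(1+\max_\Omega|Du|^2)^{-1}$. On $\Omega'$ consider
\[ Q=|V|^2-|a_0|^2+\delta|Du|^2-C_1\frac{|z-z_0|^2}{\rho^2},
   \qquad V=a_0+\frac Hm. \]
Since $a_0\geq\Id$ and $|H|\leq m$, we have $0\leq V\leq C\,\Id$.

We first compute $LQ$. As $a\geq\Id$, every real function $v$ satisfies
$L(v^2)\geq2vLv+\frac12|Dv|^2$. Apply this to the real and imaginary parts of
the entries of $V$. Because $V\geq0$, we may use \eqref{lin2} to get
\begin{align*}
L|V|^2&\geq\frac{|DH|^2}{2m^2}+\frac2m\tr(V\,LH)\\
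&\geq\frac{|DH|^2}{2m^2}-\frac Cm\big(1+|D^2u|^2+|DH|\big)
 \geq-C-\frac Cm|D^2u|^2.
\end{align*}
In the same way \eqref{lin1} gives
\[ L|Du|^2\geq\tfrac12|D^2u|^2-C(1+|D^2u|)\geq\tfrac14|D^2u|^2-C. \]
As $m$ is large and $\rho\leq 1$, we obtain in the interior of $\Omega'$
\begin{equation}
\label{LQ}
LQ\geq\frac\delta8|D^2u|^2-\frac{C}{\rho^2}.
\end{equation}

Now let $y$ be a maximum point of $Q$ on $\Omega'$. We have
\[ |V|^2-|a_0|^2=\frac{|H|^2}{m^2}+\frac2m\tr(a_0H)\leq C_1\frac{|H|}{m}. \]
At $z_0$ the middle expression equals $\frac14+\frac2mLu(z_0)$, which is at
least $\frac3{16}$ by \eqref{lin1}, since $m$ is large. So
$Q(y)\geq\frac3{16}$. As $\delta|Du|^2\leq\frac1{16}$, this gives
\[ 1\geq\frac{|H(y)|}{m}\geq\frac1{8C_1}+\frac{|y-z_0|^2}{\rho^2}. \]
Hence $|y-z_0|<\rho$ and $m\leq8C_1|H(y)|$. If $y\in\partial M$, then
$m\leq8C_1m_0$. Otherwise $y$ is an interior point of $\Omega'$, so
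$LQ(y)\leq0$, and \eqref{LQ} gives $|H(y)|\leq|D^2u(y)|\leq C/\rho$. In both
cases \eqref{goal} holds.
\end{proof}

Each point of $B_{r/2}$ is the center of a coordinate ball of radius
$R=c\min\{r,1\}$ inside $B_r$. For this ball $m_0=0$, and Lemma \ref{lem-main}
gives \eqref{interior}. On $\bM$ we apply the lemma at every point with one
fixed radius and obtain \eqref{global}.

\section{Boundary estimates}
\label{sec4}

It remains to prove \eqref{boundary}. Let $d=2n$. Around a given point of
$\partial M$ choose smooth real coordinates $y=(y',y_d)$, centered there, in
which $\bM$ is given by $y_d\geq0$ and which are defined on
\[ Z=\{|y'|\leq1,\;0\leq y_d\leq1\}. \]
By compactness this can be done with uniform bounds, and with $Z$ inside one of
the charts of Section \ref{sec3}. Derivatives now refer to $y$.

In these coordinates $L$ is the sum of a uniformly elliptic operator
$L_0=\sum\alpha^{pq}\partial_p\partial_q$ and a first order operator, both with
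bounded coefficients. Let $v(y)=u(y)-u(y',0)$. By \eqref{lin1}, the chain rule
and the $C^3$ bound on the boundary values,
\[ |Dv|+|L_0v|\leq C,\qquad |L_0v_p|\leq C(1+|D^2v|). \]
Solving for $v_{dd}$ in the expression for $L_0v$, we find
\begin{equation}
\label{normal}
|D^2v|\leq C\Big(1+\sum_{q<d}|Dv_q|\Big).
\end{equation}
By continuity this holds on all of $Z$.

For $p<d$ and either sign, let $w=\pm v_p+\sum_{q<d}v_q^2$. Then $w=0$ on
$\{y_d=0\}$. For a suitable constant $C_2$ we have $w\leq C_2$ on $Z$ and, by
\eqref{normal},
\[ L_0w\geq c\sum_{q<d}|Dv_q|^2-C(1+|D^2v|)\geq-C_2. \]
Choose $C_3\geq C_2$ so large that $h=C_2|y'|^2+C_3\,y_d(2-y_d)$ satisfies
$L_0h<-C_2$. Then $w-h$ has no interior maximum, and $w\leq h$ on $\partial Z$.
Hence $w\leq h$ in $Z$. Both functions vanish at the origin, so
\[ \pm v_{pd}(0)=w_d(0)\leq h_d(0)=2C_3. \]
Also $v_{pq}(0)=0$ for $p,q<d$. Now \eqref{normal} bounds $|D^2v(0)|$. This
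proves \eqref{boundary} and completes the proof of Theorems \ref{th1} and
\ref{th2}. \qed

\section{Examples}
\label{sec5}

We justify Remark \ref{rem}. Take $n=N=3$, $K=2$ and the flat metric on $\C^3$,
and write $z_1=x+\sqrt{-1}y$. For a constant $s_0\geq0$ let
\[ X[u]=s\,\omega,\qquad s=s_0+|Du|^2. \]
If $u=v(x)+\varepsilon y$ with $0<\varepsilon\leq\frac12$, then
$\sqrt{-1}\ddb u+X[u]$ has eigenvalues $(t+s,s,s)$, where $t=v''/4$. In both
examples below, $u$ is an admissible solution of \eqref{eq2} as long as
$s\in(s_0,s_0+\frac12]$ and $t=\phi(s)$. Here $\phi$ is a smooth positive
function on that interval which tends to $+\infty$ as $s\to s_0$. So we solve
\[ v''=4\phi(s_0+\varepsilon^2+v'^2),\qquad v(0)=v'(0)=0. \]
The right side is bounded independently of $\varepsilon$ while
$\frac14\leq|v'|\leq\frac12$. Hence $v$ exists, with $|v'|\leq\frac12$, on an
interval independent of $\varepsilon$. But $v''(0)\to\infty$ as
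$\varepsilon\to0$, so there is no interior estimate for the equation.

Below, $\sigma_k$ is the $k$-th elementary symmetric function and
$\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$. In both examples $f$ is concave,
increasing, homogeneous of degree one and zero on $\partial\Gamma$, and $\psi$
is a positive constant. Thus \eqref{concave}--\eqref{gap} hold. Note also that
$\Gamma^\sigma\subset\cC^+_\sigma$, since by concavity $S^\sigma_\mu$ is empty
for $\mu\in\Gamma^\sigma$.

\begin{example}
\label{ex1}
Let $f=\sigma_2^{1/2}$ on $\Gamma_2$ and $\psi=\frac32$. Since
$(1,1,-\frac14)\in\Gamma_2$, no coordinate is bounded above or below on
$\Gamma^\sigma$, and so \eqref{rank} holds. From
$\sigma_2(1,1,-\beta)=1-2\beta$ we get $\beta_0=\frac12$. For $\beta=\frac12$,
\[ T(t+s,s,s)=\big(t+\tfrac32s,\;t+\tfrac32s,\;\tfrac32s-\tfrac12t\big), \]
and the equation becomes $s(2t+3s)=1$. The construction applies with $s_0=0$
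and $\phi(s)=(1-3s^2)/(2s)$. So the interior estimate fails at
$\beta=\beta_0$.
\end{example}

\begin{example}
\label{ex2}
Let $f=\sigma_3/\sigma_2=(\sum1/\lambda_j)^{-1}$ on $\Gamma_3$, with $\psi=1$
and $\beta=0$. The equation becomes $\frac{2}{t+2s}+\frac1{2s}=1$. The
construction applies with $s_0=\frac12$ and $\phi(s)=2s(3-2s)/(2s-1)$, so again
the interior estimate fails.

The substitution $\eta_j=1/\lambda_j$ identifies $\{f=1\}$ with the open
simplex $\{\eta_j>0,\ \sum\eta_j=1\}$, and $S^1_\mu$ with the subset where
$\sum\mu_j\eta_j^2\leq1$. If $\mu\in\cC^+_1$, then $\sum\mu_j\eta_j^2\geq1$ on
the boundary of the simplex. Looking at vertices and edges, we find
\[ \mu_j\geq1,\qquad \frac1{\mu_j}+\frac1{\mu_k}\leq1\quad(j\neq k). \]
Thus $\mu_j>1$ on the closure of $\cC^+_1$, while $\mu_j$ takes every value in
$(1,\infty)$ on $\Gamma^1$. So the rank is $1$, but the only supporting planes
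normal to a coordinate axis are the planes $\{\mu_j=1\}$, and these do not meet
the closure of $\cC^+_1$. If they were not counted, the rank would be at least
$2$.
\end{example}

\end{document}
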